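\documentclass{amsart}

\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\H{{\mathbb H}}
\def\V{{\mathbb V}}
\def\cO{{\mathcal O}}
\def\G{\Gamma}
\def\w{\omega}
\def\u{{\mathfrak u}}
\def\Mbar{{\overline{M}}}
\def\Yhat{{\widehat{Y}}}
\def\Ytilde{{\widetilde{Y}}}
\def\Sp{{\mathrm{Sp}}}
\def\GL{{\mathrm{GL}}}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Jac{\operatorname{Jac}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Cl{\operatorname{Cl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

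\begin{document}

\title{Almost Complete Threefolds in the Moduli Space of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

When $g\ge 3$, the moduli space $M_g$ of smooth complex curves of genus $g$ has
a projective compactification, the Satake compactification, whose boundary has
codimension $2$. A general linear section of $M_g$ of dimension $1$ is therefore
a complete curve. One of dimension $2$ is completed by adding finitely many
points, and has the mapping class group $\G_g$ as its orbifold fundamental
group. In dimension $3$ the section acquires a curve at infinity.

This curve stands in the way of two well known problems. The first is to decide
whether a complete surface passes through the general point of $M_g$ (cf.\
\cite[Ch.~2]{harris-morrison}). The second is to decide whether $\G_g$ is a
K\"ahler group. Both have a negative answer when $g=3$, by theorems of Diaz
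\cite{diaz} and Hain \cite{hain:genus3}, and both are open for every $g\ge 4$.
They would have a positive answer if a $3$-dimensional section had a
\emph{projective} compactification with finite boundary.

In this paper we determine when there is such a compactification if it is not
required to be projective. Call a variety \emph{almost complete} if its
normalization is the complement of a finite set in a normal proper algebraic
space.

\begin{bigtheorem}
\label{thm:threefold}
Suppose that $g\ge 2$. The moduli space $M_g$ contains an almost complete closed
subvariety of dimension $3$ if and only if $g\ge 4$. More precisely, if $g\ge
4$, then the intersection of $M_g$ with a general linear subspace of codimension
$3g-6$, in an imbedding given by Siegel modular forms, is almost complete. In
particular, an almost complete threefold passes through the general point of
$M_g$.
\end{bigtheorem}

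Removing small neighbourhoods of the added points from a smooth, almost
complete, quasi-projective variety leaves a compact K\"ahler manifold with
strongly pseudoconcave boundary. The next result solves the analogue of the
K\"ahler problem for these varieties. Here $\G_g[m]$ denotes the level $m$
subgroup of $\G_g$.

\begin{bigtheorem}
\label{thm:groups}
Suppose that $g\ge 3$ and $m\ge 3$. The group $\G_g[m]$ is the fundamental group
of a smooth, almost complete, quasi-projective variety of dimension $\ge 3$ if
and only if $g\ge 4$. When $g\ge 4$, every torsion free subgroup of finite index
in $\G_g$ is the fundamental group of such a threefold. When $g\ge 6$, so is
every subgroup of finite index, including $\G_g$.
\end{bigtheorem}

We do not solve the two problems above in their original form. Indeed, a very
general threefold as in Theorem~\ref{thm:threefold} contains no complete surface
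(Proposition~\ref{prop:no_surface}), so that its compactification by finitely
many points is not projective. What the theorems show is that, when $g\ge 4$, a
negative solution of either problem has to use a property of complete surfaces
that almost complete threefolds do not share. The obstruction in genus $3$ is
not of this kind: the case $g=3$ of Theorem~\ref{thm:groups} extends Hain's
theorem for $\G_3[m]$ from projective manifolds to almost complete varieties of
dimension $\ge 3$.

The closest earlier construction known to the author is Zaal's \cite{zaal}. He
starts with a complete curve in $M_3$, removes the diagonal from the fiber
square of the corresponding family, and takes double covers branched at the two
points. This gives an almost complete threefold in $M_6$. In odd characteristic,
Keel's theorem \cite{keel} makes its compactification projective, and Zaal
obtains a complete surface. Choi \cite{choi} has extended the method to higher
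dimension. The subvarieties of $M_g$ obtained in this way consist of curves with
automorphisms, so they neither pass through the general point nor carry the
mapping class group. The method gives no threefold in genus $4$ or $5$.

The compactification in Theorem~\ref{thm:threefold} is obtained by contracting
the boundary of the closure of the threefold in the Deligne--Mumford
compactification $\Mbar_g$. For this we need a positive number $\beta$ for which
the negative of
$$
E_\beta = \delta_0 + \beta\delta_1 + \delta_2 + \dots + \delta_{[g/2]}
$$
is ample on this boundary. Set $h=g-1$. Curves with an elliptic tail impose a
lower bound on $\beta$, and curves with a non-separating node impose an upper
bound. The first is controlled by the height of the class $(2h-2)x-K$ of a point
$x$ of a curve of genus $h$. The second is controlled by the nef cone of the
square of such a curve, and thus by Nagata's problem on $h$ points in the plane.
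If this nef cone were as large as possible, the two conditions would be
compatible when
$$
\frac{12h}{h+9} \le 2\sqrt{h}.
$$
This is the inequality of arithmetic and geometric means, and is an equality
when $g=10$. The known bounds in Nagata's problem turn out to be just good
enough in every genus.

The genus $3$ case of Theorem~\ref{thm:groups} is proved in
Section~\ref{sec:weights}. There we follow Hain \cite{hain:genus3} in using the
weight filtration of the relative completion of a fundamental group to bound the
degrees of its relations. Compactness is replaced by a bound on the weights of
the links of the added points. Links of Satake boundary strata were used to
bound weights on the second cohomology of $M_g$ by Kabanov \cite{kabanov}.

\bigskip

\noindent{\em Convention:} We work over $\C$. Varieties are irreducible. The
spaces $M_g$ and $\Mbar_{g,n}$ are coarse moduli spaces. The classes $\lambda$
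and $\delta_i$ are those of the moduli stacks, regarded as $\Q$-Cartier classes
on the coarse spaces. A property holds for a \emph{general} point if it holds on
a dense Zariski open set, and for a \emph{very general} point if it holds
outside a countable union of proper closed subvarieties. Numerical equivalence
is denoted by $\equiv$.

\section{Almost Complete Varieties}

We will use the following case of the contraction theorems of Grauert
\cite{grauert} and Artin \cite[Cor.~6.10]{artin}.

\begin{theorem}
\label{thm:contraction}
Suppose that $E$ is an effective Cartier divisor on a normal projective variety
$X$. If the restriction of $\cO_X(-E)$ to the support of $E$ is ample, then
there is a birational morphism from $X$ to a normal proper algebraic space that
contracts each connected component of $E$ to a point and is an isomorphism
elsewhere. In particular, $X-E$ is almost complete.
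\end{theorem}

Conversely, a compactification with finite boundary is dominated by all others.

\begin{lemma}
\label{lem:dominate}
Suppose that $Y$ is the complement of a finite set in a normal proper algebraic
space $\Yhat$. If $X$ is a normal projective compactification of $Y$, then the
identity of $Y$ extends to a morphism $X\to \Yhat$ that takes $X-Y$ to
$\Yhat-Y$.
\end{lemma}

\begin{proof}
The diagonal copy of $Y$ is closed in both $Y\times \Yhat$ and $X\times Y$. The
other points of its closure in $X\times\Yhat$ therefore lie in
$(X-Y)\times(\Yhat-Y)$. So this closure is finite and birational over $X$. Since
$X$ is normal, it is the graph of a morphism.
\end{proof}

\section{Very General Curves}
\label{sec:curves}

Throughout this section $h\ge 3$. For a smooth projective curve $C$ of genus
$h$, denote the classes of the fibers of the two projections $C\times C\to C$ by
$F_1$ and $F_2$, and the class of the diagonal by $\Delta$. Set
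$$
t_h = \frac{h(h+3)}{5h-9}.
$$

\begin{definition}
\label{def:good}
The curve $C$ is \emph{good} if
\begin{enumerate}
\item\label{simple} its jacobian is simple;
\item\label{torsion} there is no $x\in C$ for which $(2h-2)x-K_C$ is torsion in
$\Jac C$;
\item\label{nef} the class $(t_h+1)(F_1+F_2)-\Delta$ is nef on $C\times C$.
\end{enumerate}
\end{definition}

Denote by $\epsilon_h$ the Seshadri constant of $\cO_{\P^2}(1)$ at $h$ very
general points. That is, $\epsilon_h$ is the largest real number $\epsilon$ for
which the pullback of a line, minus $\epsilon$ times the sum of the exceptional
curves, is nef on the blow-up. The following theorem of Ciliberto and Kouvidakis
is usually stated on the symmetric square of $C$. We have pulled it back to
$C\times C$.

\begin{theorem}[{\cite{ciliberto-kouvidakis}, \cite[Cor.~1.7]{ross}}]
\label{thm:ck}
If $C$ is a very general curve of genus $h$, then $(t+1)(F_1+F_2)-\Delta$ is nef
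for all $t\ge 1/\epsilon_h$.
\end{theorem}

\begin{lemma}
\label{lem:nagata}
For all $h\ge 3$ we have $1/\epsilon_h \le t_h$.
\end{lemma}

\begin{proof}
When $h\le 9$, the value of $\epsilon_h$ is classical (cf.\ \cite{nagata}):
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
h & 3 & 4 & 5 & 6 & 7 & 8 & 9 \\ \hline
1/\epsilon_h & 2 & 2 & 5/2 & 5/2 & 8/3 & 17/6 & 3 \\
t_h & 3 & 28/11 & 5/2 & 18/7 & 35/13 & 88/31 & 3
\end{array}
$$
The inequality holds in each column. When $h\ge 10$, Harbourne and Ro\'e
\cite[Rem.~1.2]{harbourne-roe}, using a result of Dumnicki, prove that
$$
\epsilon_h^2 > \frac{1}{h}\Big(1-\frac{1}{42h-84}\Big).
$$
Consequently $\epsilon_h^{-2} - h < h/(42h-85) \le 2/67$. On the other hand,
since $(5h-9)^2 < 25h(h-1)$,
\begin{equation}
\label{eqn:gap}
t_h^2 - h = \frac{h(h-1)(h-9)^2}{(5h-9)^2} > \frac{1}{25} > \frac{2}{67}.
\end{equation}
The result follows.
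\end{proof}

\begin{proposition}
\label{prop:good}
A very general curve of genus $h\ge 3$ is good.
\end{proposition}

\begin{proof}
It is classical that the jacobian of a very general curve is simple. For each
$k\ge 1$, the $k$-differentials with a single zero on curves of genus $h$ form a
space of dimension $\le 2h$, by \cite[Thm.~1.1]{bcggm}. Since a differential can
be rescaled, the curves that have a point $x$ with $k(2h-2)x\sim kK_C$ form a
constructible subset of $M_h$ of dimension $\le 2h-1$. As $2h-1<3h-3$, condition
(\ref{torsion}) holds for a very general curve. Condition (\ref{nef}) follows
from Theorem~\ref{thm:ck} and Lemma~\ref{lem:nagata}.
\end{proof}

\section{Linear Sections of the Satake Compactification}
\label{sec:sections}

In this section and the next two, $g\ge 4$ and $h=g-1$.

\subsection{The Satake map}

The period map extends to a morphism from $\Mbar_g$ to the Satake
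compactification of the moduli space of principally polarized abelian varieties.
It takes a stable curve to the jacobian of its normalization \cite{namikawa}.
Compose it with a projective imbedding given by Siegel modular forms of weight
$n$ to obtain a morphism
$$
\phi : \Mbar_g \to \P^N, \qquad \phi^\ast\cO(1) = n\lambda.
$$
By the Torelli theorem and the uniqueness of the decomposition of a principally
polarized abelian variety into irreducible factors, two stable curves have the
same image if and only if their normalizations have the same components of
positive genus. Define the \emph{type} of a stable curve to be the unordered
list $(g_1,\dots,g_s)$ of the genera of these components.

For a linear subspace $L$ of $\P^N$ of codimension $3g-6$, set
$$
Y_L = \phi^{-1}(L)\cap M_g \quad\text{and}\quad D_L = \phi^{-1}(L) - M_g.
$$

\begin{lemma}
\label{lem:types}
If $L$ is very general, then each point of $D_L$ has type $(h)$, type $(1,h)$, or
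type $(i,g-i)$ with $2\le i\le g-2$. The points of the first and third kinds
have finite image in $\P^N$. The genus $h$ component of each point of type $(h)$
is good.
\end{lemma}

\begin{proof}
Consider a type $(g_1,\dots,g_s)$. Set $\sigma=\sum g_j \le g$ and let $e$ be the
number of $g_j$ equal to $1$. The image of the set of curves of this type has
dimension $3\sigma-3s+e$. It meets a general $L$ only if this is $\ge 3g-6$, that
is, only if
$$
3(g-\sigma)+3s-e \le 6.
$$
This excludes $s=0$. If $s=1$, it forces $\sigma\ge g-1$, and type $(g)$ consists
of smooth curves. If $s=2$, it forces $\sigma=g$. If $s\ge 3$, then $3s-e\ge
2s\ge 6$, and it forces $g=\sigma=s=e=3$, contrary to our assumption.

The images of the types of the first and third kinds have dimension $3g-6$, and
so meet $L$ in finite sets. By Proposition~\ref{prop:good}, the curves of type
$(h)$ whose genus $h$ component is not good map into a countable union of
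subvarieties of dimension $<3g-6$. A very general $L$ misses these.
\end{proof}

Fix such an $L$. We now cover $D_L$ by finitely many surfaces.

\subsection{Products of two curves}

The dual graph of a stable curve of type $(i,g-i)$, where $1\le i\le g-1$, is a
tree whose leaves have positive genus. It is thus a path, and stability implies
that it is a single edge. So the points of $D_L$ of the third kind are the
points of the images of finitely many clutching maps
$$
C_1\times C_2 \to \Mbar_g,
$$
where $C_1$ and $C_2$ are smooth curves of genus $\ge 2$.

\subsection{Squares of a curve}

The dual graph of a stable curve of type $(h)$ has first Betti number $1$. If it
has $r$ vertices of genus $0$, then it has $r+1$ edges. Adding valences gives
$2r+2\ge 3r+1$, so that $r\le 1$. The curve is therefore obtained from a smooth
curve $C$ of genus $h$ either by identifying two points or by attaching a nodal
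cubic. These curves form the image of the clutching map
$$
C\times C \to \Mbar_{h,2} \to \Mbar_g,
$$
the second possibility occurring along the diagonal. So the points of $D_L$ of
type $(h)$ are covered by finitely many surfaces $C\times C$ with $C$ good.

\subsection{Elliptic tails}
\label{sec:tails}

The composite of $\phi$ with the clutching map $\Mbar_{1,1}\times\Mbar_{h,1}\to
\Mbar_g$ does not depend on the marked point of the genus $h$ curve. It thus
descends to a morphism
$$
\phi' : \Mbar_{1,1}\times\Mbar_h \to \P^N, \qquad
\phi'^\ast\cO(1) = n(\lambda'+\lambda''),
$$
where $\lambda'$ and $\lambda''$ are the Hodge classes of the two factors. Set
$B=\phi'^{-1}(L)$.

\begin{lemma}
\label{lem:base}
If $L$ is very general, then $B$ is an irreducible complete curve in
$\Mbar_{1,1}\times M_h$, and
$$
\deg_B\lambda'' = (3h-3)\deg_B \lambda' > 0.
$$
At some point of $B$ the curve of genus $h$ is good.
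\end{lemma}

\begin{proof}
The map $\phi'$ is injective on $\Mbar_{1,1}\times M_h$, which has dimension
$3h-2$, and $L$ has codimension $3h-3$. By Bertini's theorem
\cite[Thm.~3.3.1]{lazarsfeld}, $B$ is an irreducible curve. Its class is a
positive multiple of $(\lambda'+\lambda'')^{3h-3}$. Set
$a=\lambda'\cdot(\lambda'')^{3h-3}$. Since $(\lambda')^2$ and
$(\lambda'')^{3h-2}$ vanish,
$$
\lambda'\cdot(\lambda'+\lambda'')^{3h-3} = a \quad\text{and}\quad
\lambda''\cdot(\lambda'+\lambda'')^{3h-3} = (3h-3)a.
$$
The sum of these numbers is positive, as $\phi'$ is generically finite. This
proves the assertion about degrees.

Suppose that the genus $h$ curve at a point of $B$ is singular. The
corresponding curves of genus $g$ then have no component of geometric genus $h$.
By Lemma~\ref{lem:types}, they have type $(i,g-i)$ with $2\le i \le g-2$. This is
impossible, as such a curve has no tail of arithmetic genus $1$. So $B$ lies in
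$\Mbar_{1,1}\times M_h$.

Since $\deg_B\lambda'>0$, the curve $B$ surjects onto $\Mbar_{1,1}$. A point
that lies over the nodal cubic gives curves of type $(h)$ in $D_L$. Its genus $h$
curve is good by Lemma~\ref{lem:types}.
\end{proof}

Choose a smooth, connected, projective curve $T$ and a finite surjection $T\to B$
that lifts to the product of the moduli stacks. Let
$$
f : S\to T
$$
be the corresponding family of smooth curves of genus $h$. Denote its relative
canonical class by $\w$ and the class of a fiber by $F$. Attaching the genus $1$
curve at a variable point of the genus $h$ curve defines a morphism $S\to D_L$
whose image contains all points of type $(1,h)$.

Set $\kappa=\w^2$. Since $f$ is smooth, Mumford's formula gives
$\kappa=12\deg_T\lambda''$. Lemma~\ref{lem:base} now implies that
\begin{equation}
\label{eqn:ratio}
\deg_T\lambda' = \frac{\kappa}{36(h-1)} > 0.
\end{equation}

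\subsection{Restrictions of the boundary classes}

Recall the class $E_\beta$ from the introduction.

\begin{proposition}
\label{prop:restrictions}
The pullbacks of $-E_\beta$ to the surfaces above are numerically equivalent to
\begin{align*}
& K_{C_1\times C_2} && \text{on } C_1\times C_2,\\
& (2h-2)(F_1+F_2) - (\beta-2)\Delta && \text{on } C\times C,\\
& \beta\w - \frac{(12-\beta)\kappa}{36(h-1)}\,F && \text{on } S.
\end{align*}
\end{proposition}

\begin{proof}
We use the standard formulas for the pullbacks of boundary classes along
clutching maps \cite[Ch.~XVII]{acg}. The node created by clutching contributes
minus the sum of the cotangent classes of its two branches. Each other node
contributes the divisor along which it appears.

On $C_1\times C_2$ there is just one node. It contributes $-K_{C_1\times C_2}$ to
one of the $\delta_i$ with $i\ge 2$.

The cotangent class of the $j$th point of $\Mbar_{h,2}$ pulls back to
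$(2h-2)F_j+\Delta$ on $C\times C$. The divisor where the two points lie on a
rational tail pulls back to $\Delta$. So
\begin{equation}
\label{eqn:square}
\delta_0 \equiv -(2h-2)(F_1+F_2)-2\Delta, \qquad \delta_1 \equiv \Delta.
\end{equation}

On $\Mbar_{1,1}$ the cotangent class is $\lambda'$ and the class of the nodal
cubic is $12\lambda'$. So on $S$ we have
\begin{equation}
\label{eqn:tail}
\delta_0 \equiv 12 f^\ast\lambda', \qquad \delta_1 \equiv -\w - f^\ast\lambda'.
\end{equation}
In the last two cases $\delta_i=0$ for all $i\ge 2$. The result follows from these
formulas and (\ref{eqn:ratio}).
\end{proof}

\section{The Height of a Point}

The weak form of the next inequality is due to Arakelov \cite{arakelov}. We need
it to be strict because the inequality in Lemma~\ref{lem:nagata} is an equality
when $h=5$ and $h=9$.

\begin{proposition}
\label{prop:height}
If $Z$ is an irreducible curve in $S$ of degree $d>0$ over $T$, then
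$$
\w\cdot Z > \frac{d\kappa}{4h(h-1)}.
$$
\end{proposition}

\begin{proof}
Let $S'\to T'$ be the pullback of $S\to T$ to the normalization $T'$ of $Z$.
Denote its relative canonical class by $\w'$, a fiber by $F'$, and its
tautological section by $x$. Then $(\w')^2=d\kappa$ and, by adjunction,
$-x^2=\w'\cdot x=\w\cdot Z$. The class
$$
\xi = (2h-2)x-\w'
$$
satisfies
$$
\xi\cdot F'=0 \quad\text{and}\quad \xi^2 = d\kappa - 4h(h-1)\,\w\cdot Z.
$$
By the Hodge index theorem $\xi^2\le 0$, with equality only if $\xi$ is
numerically equivalent to a rational multiple of $F'$. We have to exclude
equality.

Suppose that it holds. Then $k\xi-lF'$ lies in $\Pic^0 S'$ for some integers $k>0$
and $l$. By Lemma~\ref{lem:base}, some fiber $C$ of $S'\to T'$ is good. Since
$\Jac C$ is simple, the restriction map $\Pic^0S'\to\Jac C$ is either surjective
or zero.

If it is surjective, then so is $H^1(S',\Q)\to H^1(C,\Q)$, and the monodromy of
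the family on $H^1(C,\Z)$ is trivial. The period map of $T'$ then lifts to the
Siegel upper half space. It is constant, as $T'$ is compact. This contradicts the
positivity of $\deg_T\lambda''$.

If it is zero, then the restriction of $k\xi$ to $C$ is trivial. This contradicts
condition (\ref{torsion}) of Definition~\ref{def:good}.
\end{proof}

\begin{corollary}
\label{cor:ample}
The class $A=\w-\dfrac{\kappa}{4h(h-1)}F$ is ample on $S$.
\end{corollary}

\begin{proof}
It has degree $2h-2$ on each fiber, and positive degree on every other
irreducible curve by the proposition. Since $A^2=\kappa(1-1/h)>0$, it is ample by
the Nakai--Moishezon criterion.
\end{proof}

\section{Negativity of the Boundary}

\begin{theorem}
\label{thm:negative}
If $g\ge 4$, there is a rational number $\beta>2$ such that the restriction of
$-E_\beta$ to $D_L$ is ample for general $L$.
\end{theorem}

\begin{proof}
The $D_L$ are the fibers of a proper morphism to a Grassmannian. Since ampleness
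is an open condition in a proper family \cite[Thm.~1.2.17]{lazarsfeld}, it
suffices to find a $\beta$ that works for one very general $L$. Ampleness can be
checked after pulling back along a finite surjective morphism. It therefore
suffices to show that the pullback of $-E_\beta$ to each of the surfaces in
Section~\ref{sec:sections} is ample, as their maps to $D_L$ are then finite. This
holds on $C_1\times C_2$ for every $\beta$.

Set
$$
\beta_0 = \frac{12h}{h+9}.
$$
Since $h\ge 3$, we have $\beta_0\ge 3$. A direct computation gives
$$
\frac{12-\beta_0}{\beta_0} = \frac{9}{h}
\quad\text{and}\quad
\frac{2h-2}{\beta_0-2} = \frac{(h-1)(h+9)}{5h-9} = t_h+1.
$$
By Proposition~\ref{prop:restrictions}, the pullback of $-E_{\beta_0}$ is thus
numerically equivalent to $\beta_0A$ on $S$, and to
$$
(\beta_0-2)\big((t_h+1)(F_1+F_2)-\Delta\big)
$$
on $C\times C$.

The first class is ample by Corollary~\ref{cor:ample}. So $-E_\beta$ is ample on
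$S$ for all $\beta$ sufficiently close to $\beta_0$. The second class is nef, as
$C$ is good. Since $-E_2\equiv(2h-2)(F_1+F_2)$ is ample on $C\times C$, it follows
that $-E_\beta$ is ample on $C\times C$ whenever $2\le\beta<\beta_0$. Every
rational number $\beta<\beta_0$ that is sufficiently close to $\beta_0$ therefore
has the required property.
\end{proof}

\begin{remark}
The class $(t+1)(F_1+F_2)-\Delta$ has self intersection $2(t^2-h)$. Since
$t_9=3$, the class $-E_\beta$ is not ample on $C\times C$ for any
$\beta\ge\beta_0$ when $g=10$. In this genus the strictness of the inequality in
Proposition~\ref{prop:height} is indispensable.
\end{remark}

\section{Proof of Theorem~\ref{thm:threefold}}
\label{sec:proof1}

\subsection{Genus at least four}
\label{sec:existence}

Suppose that $g\ge 4$ and that $L$ is general. Denote the inverse image of $Y_L$
in Teichm\"uller space by $\Ytilde$. For a subgroup $\G$ of finite index in $\G_g$,
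set $Y_\G=\G\backslash\Ytilde$. It is quasi-projective and finite over $Y_L$.

The moduli space $M_g[3]$ of curves with a level $3$ structure is smooth and its
map to $\P^N$ has finite fibers. By Bertini's theorem, the inverse image
$Y_{\G_g[3]}$ of $L$ is smooth of dimension $3$. By the Lefschetz theorem of
Goresky and MacPherson \cite[Part~II, \S1.2]{smt}, it is connected and its
inclusion into $M_g[3]$ induces an isomorphism on fundamental
groups.\footnote{Linear sections of moduli spaces of curves are used in the same
way in \cite[\S11]{hain:rational}.} So $\Ytilde$ is a connected and simply
connected manifold. It follows that each $Y_\G$, and in particular $Y_L$, is a
normal threefold.

\begin{proposition}
\label{prop:covers}
Each $Y_\G$ is almost complete.
\end{proposition}

\begin{proof}
Let $X$ be the normalization, in the function field of $Y_\G$, of the closure of
$Y_L$ in $\Mbar_g$. It is a normal projective variety that is finite over
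$\Mbar_g$, and the inverse image of $M_g$ in it is $Y_\G$. Choose $\beta$ as in
Theorem~\ref{thm:negative}. All coefficients of $E_\beta$ are positive, so a
multiple of it pulls back to an effective Cartier divisor $E$ with support
$X-Y_\G$. This support is finite over $D_L$, so that $\cO_X(-E)$ is ample on it.
Now apply Theorem~\ref{thm:contraction}.
\end{proof}

The pairs $(L,y)$ with $y\in Y_L$ form a Grassmann bundle over $M_g$. Those for
which $L$ is general form a dense open subset of it, whose image in $M_g$ is open
and dense. So one of the almost complete threefolds $Y_L$ passes through the
general point of $M_g$.

\subsection{Genus two and three}

The threefold $M_2$ is affine, so it is not almost complete. The same holds for
its closed subvarieties of positive dimension.

Now suppose that $Y$ is the normalization of an almost complete closed threefold
in $M_3$. The hyperelliptic locus in $M_3$ is affine, and so is its complement,
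the moduli space of smooth plane quartics. Every regular function on $Y$ is
constant. So $Y$ is not affine, and the inverse image $Z$ of the hyperelliptic
locus is neither empty nor all of $Y$. Since the hyperelliptic locus is a
$\Q$-Cartier divisor, $Z$ has pure dimension $2$. It is affine, as it is finite
over an affine variety.

On the other hand, the closure in $\Yhat$ of a component of $Z$ is obtained from
that component by adding finitely many points. So the normalization of the
component is the complement of a finite set in a normal proper algebraic space of
dimension $2$, and has only constant regular functions. This contradiction
completes the proof of Theorem~\ref{thm:threefold}. \qed

\subsection{Non-projectivity}

\begin{proposition}
\label{prop:no_surface}
If $g\ge 4$ and $L$ is very general, then $Y_L$ contains no complete surface. In
particular, its compactification by finitely many points is not projective.
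\end{proposition}

\begin{proof}
The normalization $M^\ast$ of $\phi(\Mbar_g)$ contains $M_g$ as an open subset
whose complement has codimension $2$. By Harer's theorem \cite{harer},
$\Cl(M^\ast)\otimes\Q$ is spanned by the hyperplane class. Ravindra and Srinivas
\cite[Thm.~1]{ravindra-srinivas} prove that the divisor class group of a normal
projective variety of dimension $\ge 4$ restricts isomorphically onto that of a
general member of an ample, base point free linear system. Applying this $3g-6$
times, we see that the inverse image $Y^\ast$ of $L$ in $M^\ast$ is a normal
threefold whose rational class group is spanned by the hyperplane class. Every
surface in $Y^\ast$ is thus the support of an ample Cartier divisor. It therefore
meets $Y^\ast-Y_L$, which contains a complete curve by Lemma~\ref{lem:base}.
\end{proof}

\section{Weights and Relative Completion}
\label{sec:weights}

Throughout this section, $Y$ is a smooth, almost complete, quasi-projective
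variety of dimension $d\ge 3$.

\subsection{Purity}

The following is a consequence of Saito's theory of mixed Hodge modules
\cite{saito}. The bound on the weights of a link that appears in its proof is
well known; cf.\ \cite{durfee-saito}.

\begin{proposition}
\label{prop:purity}
If $\V$ is a polarized variation of $\Z$-Hodge structure of weight $w$ over $Y$,
then $H^k(Y,\V_\Q)$ is pure of weight $w+k$ for all $k<d$.
\end{proposition}

\begin{proof}
All coefficients will be rational. Choose a normal projective compactification
$j:Y\to X$, and let $i:D\to X$ be the inclusion of its boundary. There is an exact
sequence of mixed Hodge structures
$$
H^k_c(Y,\V)\to H^k(Y,\V)\to H^k(D,i^\ast Rj_\ast\V).
$$
The first term has weights $\le w+k$ and, since $Y$ is smooth, the second has
weights $\ge w+k$. So it suffices to show that the third has weights $\le w+k$.

Let $c:X\to\Yhat$ be the morphism of Lemma~\ref{lem:dominate}. The third term is a
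direct sum indexed by the points $y$ of $\Yhat-Y$. Choose an affine \'etale
neighbourhood $(U,u)$ of $y$ such that $U-\{u\}$ maps to $Y$, and denote the
inclusion of $U-\{u\}$ into $U$ by $j'$. The fiber product of $X$ and $U$ over
$\Yhat$ is a scheme that is \'etale over $X$ and proper over $U$. By proper base
change, the summand indexed by $y$ is the stalk of $R^kj'_\ast\V$ at $u$. Since
$k<d$, this is the cohomology in degree $k-d$ of the stalk of the intersection
complex $j'_{!\ast}\V[d]$. This complex is pure of weight $w+d$, and restriction
to a point does not increase weights. The summand therefore has weights
$\le (w+d)+(k-d)=w+k$.
\end{proof}

\subsection{Relative completion}

Set $\G=\pi_1(Y,y)$. Suppose that $\H$ is a variation of $\Z$-Hodge structure over
$Y$ that is polarized by a symplectic form. Denote its rational fiber over $y$ by
$H$, and suppose that the monodromy representation $\G\to\Sp(H)$ is Zariski dense.
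The completion of $\G$ relative to this representation is an extension of $\Sp(H)$
by a prounipotent group. Denote the Lie algebra of the latter by $\u$ and its
continuous cohomology by $H^\bullet(\u)$. Each irreducible $\Sp(H)$-module $V$ is
obtained from $H$ by a Schur functor, and is thus the fiber of a polarized
variation $\V$.

\begin{theorem}[Hain \cite{hain:malcev}; see also
\cite{hain:torelli,hain:genus3}]
\label{thm:hain}
The Lie algebra $\u$ has a natural real mixed Hodge structure that is compatible
with its bracket and with the action of $\Sp(H)$ on $H^\bullet(\u)$. For each $V$,
the natural map
$$
\big(H^k(\u)\otimes V\big)^{\Sp(H)} \to H^k(Y,\V)
$$
is a morphism of mixed Hodge structures. It is an isomorphism when $k=1$ and is
injective when $k=2$.
\end{theorem}

\begin{corollary}
\label{cor:cup}
The cup product $\Lambda^2H^1(\u)\to H^2(\u)$ is surjective.
\end{corollary}

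\begin{proof}
The isotypical decomposition
$$
H^k(\u) \cong \bigoplus_V \big(H^k(\u)\otimes V\big)^{\Sp(H)}\otimes V^\ast
$$
is an isomorphism of mixed Hodge structures. Since $d\ge 3$,
Proposition~\ref{prop:purity} and Theorem~\ref{thm:hain} imply that $H^k(\u)$ is
pure of weight $k$ when $k=1,2$.

We now argue as in \cite[\S6.3]{hain:rational}. Since $H_1(\u)$ has weight $-1$, we
have $\u=W_{-1}\u$ and $\Gr^W_{-1}\u=H_1(\u)$. The weight $2$ graded quotient of the
space of continuous $2$-cochains of $\u$ is therefore $\Lambda^2H^1(\u)$. As the
functor $\Gr^W_2$ is exact, this maps onto $\Gr^W_2H^2(\u)=H^2(\u)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:groups}}

\subsection{Genus at least four}

We use the notation of Section~\ref{sec:existence}. If $\G$ acts freely on
$\Ytilde$, then $Y_\G$ is a smooth quasi-projective threefold with fundamental
group $\G$. It is almost complete by Proposition~\ref{prop:covers}. The action is
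free when $\G$ is torsion free. The locus of curves with a non-trivial
automorphism has codimension $\ge g-2$ in $M_g$ (see, for example,
\cite[\S5]{hain:rational}). When $g\ge 6$, a general $Y_L$ misses it, so that all
of $\G_g$ acts freely on $\Ytilde$.

\subsection{Genus three}

Set $\G=\G_3[m]$. Let $H$ be the first rational homology group of a surface of
genus $3$ and $\theta$ its intersection form. The image of $\G$ in $\Sp(H)$ is
Zariski dense. Denote the Lie algebra of the prounipotent radical of the
corresponding relative completion of $\G$ by $\u$. We need three results of Hain.
\begin{enumerate}
\item\label{h1} If $V$ is an irreducible $\Sp(H)$-module, then $H^1(\G,V)=0$ unless
$V\cong\Lambda^3H/(\theta\wedge H)$, \cite[Prop.~5.2]{hain:msri}.
\item The Lie algebra $\u$ does not depend on $m$,
\cite[Prop.~3.3]{hain:torelli}.
\item\label{cubic} It is the completion of a graded Lie algebra that is generated
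in degree $1$ and is not quadratically presented, \cite{hain:genus3}.
\end{enumerate}
Since $H^2(\u)$ is dual to a minimal space of relations, (\ref{cubic}) says that
the cup product $\Lambda^2H^1(\u)\to H^2(\u)$ is not surjective.

Suppose that $\G$ is the fundamental group of a smooth, almost complete,
quasi-projective variety $Y$ of dimension $\ge 3$. Let $\H$ be the integral local
system over $Y$ that corresponds to $H$. To contradict Corollary~\ref{cor:cup}, it
suffices to show that $\H$ underlies a variation of Hodge structure polarized by
$\pm\theta$.

By (\ref{h1}), $H^1(\G,\End H)=0$. Since $H_\C$ is irreducible, its conjugacy class
is both open and closed in $\Hom(\G,\GL_6(\C))$. By a theorem of Mochizuki
\cite[Thm.~10.5]{mochizuki}, every representation of the fundamental group of a
smooth quasi-projective variety can be deformed to one that underlies a polarized
complex variation of Hodge structure. So $\H_\C$ underlies such a variation
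$\bigoplus_p \mathcal{H}^p$.

The Hodge decomposition of an irreducible complex variation is unique up to a
shift of the index \cite[Prop.~1.13]{deligne}. Comparing this one with its complex
conjugate, we see that there is an integer $w$ such that the conjugate of
$\mathcal{H}^p$ is $\mathcal{H}^{w-p}$ for all $p$. So $\H$ is a variation of
$\Z$-Hodge structure of weight $w$. By Schur's Lemma, the flat hermitian form that
polarizes $\H_\C$ is a real multiple of $i\theta(u,\bar v)$. Conjugation changes the
sign of $i\theta(u,\bar u)$, so $w$ is odd, and $\H$ is polarized by $\theta$ or by
$-\theta$. This completes the proof of Theorem~\ref{thm:groups}. \qed

\end{document}
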